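\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\tpo}{({\bf 3+1})}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Enumeration of Graded and Ungraded Pattern-Avoiding Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis and Zhang counted the graded $\tpo$-avoiding posets, both exactly and asymptotically. We remove the gradedness hypothesis from their enumeration by height: a single formula counts the labeled or unlabeled $\tpo$-avoiding posets of any height in which prescribed levels meet every maximal chain. We then replace ${\bf 3+1}$ by an arbitrary poset $F$ of height at least $3$, and find the number of $F$-avoiding posets, graded or not, with exponentially small relative error. We deduce that ${\bf 3}$ and ${\bf 3+1}$ are the only such $F$ for which the weakly graded $F$-avoiding posets have a generating function of the kind Lewis and Zhang found.
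\end{abstract}

\section{Introduction}

Posets that avoid ${\bf 3+1}$ are the subject of the Stanley--Stembridge conjecture \cite{SS}, now a theorem of Hikita \cite{Hik}, and they form one of the few large classes of posets that can be counted exactly. Let $b_n$ be the number of bicolored graphs on $n$ labeled vertices, and let $\Psi(x)=\sum b_nx^n/n!$. Lewis and Zhang \cite{LZ} counted the labeled strongly graded and weakly graded $\tpo$-avoiding posets by size and height, with generating functions rational in $e^x$ and $\Psi(x)$. They also showed that each family has $(1+o(1))b_n$ members. Guay-Paquet, Morales and Rowland \cite{GMR,GMRa} then counted all $\tpo$-avoiding posets by size, labeled or unlabeled, and proved that almost all of them have height $2$. Those that also avoid ${\bf 2+2}$ were counted by height by Hu \cite{Hu}, and other graded families were treated by Zhang \cite{Zh}.

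Much less is known for a general forbidden poset $F$. Brightwell, Grable and Pr\"omel \cite{BGP} showed that there are $2^{n^2/4+o(n^2)}$ posets avoiding $F$ if $F$ has height at least $3$, and $2^{o(n^2)}$ otherwise. Balogh, Bollob\'as and Morris \cite{BBM} extended this dichotomy to all hereditary classes. For the class of all posets, an asymptotic formula was found by Kleitman and Rothschild \cite{KR} and sharpened by Brightwell, Pr\"omel and Steger \cite{BPS}; see also \cite{Exp}.

This paper has three main results. The first, Theorem~\ref{thm:exact}, counts the $\tpo$-avoiding posets of height $h$ in which each level in a given set $J$ meets every maximal chain. Taking $J$ as large as possible gives the formulas of \cite{LZ} and their unlabeled analogues. Taking it as small as possible refines the formulas of \cite{GMR} by height.

The second, Theorem~\ref{thm:asymp}, gives an asymptotic formula for every $F$ of height at least $3$, and indeed for every hereditary class whose size is not $2^{o(n^2)}$. Either almost all posets avoid $F$, or the number that do is asymptotic to $\kappa n^db_n$, where the integer $d$ and the rational number $\kappa$ can be read off from $F$. In the second case almost all of these posets are weakly graded, but only $(1+o(1))b_n$ are strongly graded.

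The third, Theorem~\ref{thm:only}, shows how far the exact formulas can extend. For $F$ of height at least $3$, the generating function for weakly graded $F$-avoiding posets is algebraic over the field generated by $\Psi$ and the convergent power series if and only if $F$ is ${\bf 3}$ or ${\bf 3+1}$. The same holds for all $F$-avoiding posets. For strongly graded posets our classification is only partial, although it covers every sum of two chains. We do not treat patterns of height at most $2$.

We fix terminology in Section~\ref{sec:prelim}. Section~\ref{sec:local} recalls the decomposition of \cite{GMR} and finds the levels that meet every maximal chain, and Section~\ref{sec:height} turns this into generating functions. The main structural work is in Section~\ref{sec:layers}, where we show that a poset with no cheaply described small set of vertices consists of at most four layers. Section~\ref{sec:asymp} deduces the asymptotic formulas, and Section~\ref{sec:other} uses them to prove the classification.

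\section{Preliminaries}\label{sec:prelim}

All posets are finite, and all subposets are induced. A poset \textbf{avoids} $F$ if it has no subposet isomorphic to $F$. We write ${\bf a}$ for the chain with $a$ vertices and ${\bf a+b}$ for a disjoint union of two chains. A class of posets is \textbf{hereditary} if it is closed under isomorphism and under taking subposets.

The \textbf{height} of a poset is the largest size of a chain. The \textbf{level} $\ell(v)$ of a vertex $v$ is the largest size of a chain lying strictly below $v$. A level is a \textbf{cutset} if every maximal chain has a vertex on it. A poset is \textbf{strongly graded} if all its maximal chains have the same size, that is, if all its levels are cutsets. It is \textbf{weakly graded} if it has an integer-valued rank function that increases by $1$ along each cover relation.

A \textbf{bicolored graph} is a bipartite graph with designated lower and upper classes, either of which may be empty. Put
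\[
b_n=\sum_m\binom nm2^{m(n-m)},\qquad \psi_n=\frac{b_n}{n!},\qquad \Psi(x)=\sum_{n\ge0}\psi_nx^n.
\]
We write $u_n\asymp v_n$ if the ratio is eventually bounded between positive constants, and $u_n\approx v_n$ if $u_n=(1+O(\theta^n))v_n$ for some $\theta<1$. By \cite[Proposition 9.1]{LZ} and Stirling's formula,
\begin{equation}\label{eq:bn}
b_n\asymp n^{-1/2}2^{n^2/4+n},\qquad \psi_{n+1}/\psi_n\asymp 2^{n/2}/n.
\end{equation}

Generating functions are exponential for labeled objects and ordinary for unlabeled ones. Let $\widetilde\Psi(x)=1+2x+4x^2+8x^3+17x^4+\cdots$ count unlabeled bicolored graphs. To handle both cases at once, set
\[
(c,\tau)=\begin{cases}
\bigl(1-e^{-x},\ 2e^{-x}-1-1/\Psi(x)\bigr)&\text{in the labeled case,}\\
\bigl(x,\ 1-2x-1/\widetilde\Psi(x)\bigr)&\text{in the unlabeled case.}
\end{cases}
\]
In either case $c/(1-c)$ counts nonempty antichains.

\section{Local Conditions}\label{sec:local}

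In this section, we determine which levels of a $\tpo$-avoiding poset are cutsets. We begin with the structure theorem of Guay-Paquet, Morales and Rowland.

A \textbf{tangle} is a bicolored graph on at least two vertices that becomes strongly connected when its edges are directed upward and the missing edges between its classes are directed downward. In particular, it has no isolated vertex. A \textbf{block} is a nonempty antichain placed on one level $p\ge0$, or a tangle placed on two levels $p,p+1$. A \textbf{listing} is a sequence of disjoint blocks such that
\begin{itemize}
\item the first block meets level $0$;
\item the lowest level of each later block is at most one more than the highest level of its predecessor; and
\item no two consecutive blocks are antichains on the same level.
\end{itemize}

\begin{theorem}[{\cite{GMR}; \cite[Sections 3 and 4]{GMRa}}]\label{thm:GMR}
Given a listing, put $u<v$ if $v$ is at least two levels above $u$, or if $v$ is one level above $u$ and either $uv$ is an edge of a tangle or the block of $u$ precedes that of $v$. This is a bijection from listings to $\tpo$-avoiding posets. It preserves levels and commutes with relabeling. The generating function for tangles is $\tau$.
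\end{theorem}

Level $0$ is always a cutset. The other levels are described by the next result.

\begin{prop}\label{prop:cut}
Let $P$ be a $\tpo$-avoiding poset of height $h\ge2$. For $1\le j\le h-2$, level $j$ is a cutset if and only if no block meeting level $j+1$ precedes a block meeting level $j-1$. Level $h-1$ is a cutset if and only if no block meeting level $h-2$ comes after the last block meeting level $h-1$.
\end{prop}

\begin{proof}
Vertices two or more levels apart are comparable, and each vertex on a level $i>0$ lies above one on level $i-1$. So a cover relation raises the level by at most $2$, and maximal vertices have level at least $h-2$. Thus a level $j$ with $1\le j\le h-2$ is a cutset exactly when, for all $u$ on level $j-1$ and $w$ on level $j+1$, there is a $v$ with $u<v<w$.

Such a $v$ forces the block of $u$ to precede that of $w$. Conversely, suppose the blocks are in this order. A listing never jumps upward over a level, so some block from that of $u$ to that of $w$, inclusive, meets level $j$. If it is the block of $u$ or of $w$, then it is a tangle, and we take $v$ to be a neighbor of that vertex in the tangle. Otherwise any of its vertices on level $j$ will do.

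Finally, level $h-1$ is a cutset exactly when no vertex on level $h-2$ is maximal. Such a vertex is nonmaximal if and only if its own block or a later one meets level $h-1$.
\end{proof}

\section{Posets Counted by Height}\label{sec:height}

In this section, we count listings subject to the conditions of Proposition~\ref{prop:cut}. A \textbf{path} is a walk on the nonnegative integers with steps $-1$, $+1$ and $+2$, of weights $1$, $c$ and $\tau$ respectively. An upward step from $p$ to $q$ \textbf{crosses} the levels $p,\dots,q-1$. As in \cite{GMRa}, we turn a listing into a path from $0$ to $0$ by replacing each block with the step that crosses its levels and inserting downward steps as needed. The height of the poset is the maximum of the path.

The third condition on listings can be dropped when we sum weights of paths. Indeed, allowing a step $+1$ to be repeated, with steps $-1$ in between, gives it total weight $c/(1-c)$, which is the correct weight for an antichain. Such repetitions affect neither the height nor the conditions of Proposition~\ref{prop:cut}.

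Define
\[
I_{-2}=0,\qquad I_{-1}=I_0=1,\qquad I_d=I_{d-1}-cI_{d-2}-\tau I_{d-3}\quad(d\ge1),
\]
and put $R_d=I_{d-1}/I_d$ for $d\ge-1$.

\begin{prop}\label{prop:strip}
Among paths confined to $[0,d]$, those from $0$ to $0$ have total weight $R_d$, as do those from $d$ to $d$. Those from $d$ to $d-1$ have total weight $R_dR_{d-1}$, and those from $d$ to $0$ have total weight $1/I_d$.
\end{prop}

\begin{proof}
Let $M$ be the matrix of step weights on $[0,d]$. The only simple cycles are $i\to i+1\to i$ and $i\to i+2\to i+1\to i$, of weights $c$ and $\tau$, so $\det(1-M)=I_d$. Deleting the first row and column, or the last, leaves determinant $I_{d-1}$. The first two claims follow by the transfer-matrix method \cite[Section 4.7]{EC1}. For the others, cut the path at its last visits to $d,d-1,\dots$ in turn, and note that $R_dR_{d-1}\cdots R_0=1/I_d$.
\end{proof}

Fix $h\ge1$ and a set of levels $J=\{j_0<\dots<j_{r-1}\}\subseteq[0,h-1]$ with $j_0=0$, and put $j_r=h$. For $0\le m\le h$, let
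\[
d_m=m-\max\{j\in J: j=0\text{ or }j\le m-2\},\qquad
A_m=R_{d_m}(c+\tau R_{d_m-1}),\qquad B_m=\tau R_{d_m}.
\]
Define $Z_0=1$, $Z_1=c$, and $Z_m=A_{m-1}Z_{m-1}+B_{m-2}Z_{m-2}$ for $m\ge2$.

\begin{theorem}\label{thm:exact}
In both the labeled and the unlabeled case, the generating function for $\tpo$-avoiding posets of height at most $h$ is $I_{h-1}/I_h$. The generating function for those of height exactly $h$ in which every level in $J$ is a cutset is
\[
Z_h\,R_{d_h}\prod_{a=1}^{r}\frac1{I_{j_a-j_{a-1}-1}}.
\]
\end{theorem}

\begin{proof}
The first statement is immediate from Proposition~\ref{prop:strip}. For the second, cut a path with maximum $h$ at its last visit to $h$, into a head and a tail. A path first crosses level $j+1$ when it first reaches a value at least $j+2$. If the head later drops below $j$, it must cross level $j-1$ on its way to $h$. So Proposition~\ref{prop:cut} says that the levels in $J$ are cutsets if and only if, for every $j\in J$,
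\begin{enumerate}[(i)]
\item once the head has reached a value at least $j+2$, it never drops below $j$; and
\item no upward step of the tail crosses level $j-1$.
\end{enumerate}
(For $j=h-1$ the first condition is vacuous, and for $j=0$ both are.)

A tail satisfying (ii) consists, for $a=r,\dots,1$ in turn, of a step from $j_a$ to $j_a-1$ followed by a path from the top to the bottom of $[j_{a-1},j_a-1]$. These tails contribute the product in the statement.

For the head, consider the moments at which the path sets a new record. Condition (i) says that while the record is $m$, the path stays in $[m-d_m,m]$. The next record is $m+1$ if the path leaves this interval by a step $+1$ from $m$ or a step $+2$ from $m-1$, and these continuations have total weight $A_m$. It is $m+2$ if the path leaves by a step $+2$ from $m$, with total weight $B_m$. So the part of the head up to its first visit to $h$ contributes $Z_h$, and the rest contributes $R_{d_h}$.
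\end{proof}

Dividing the recurrence for $I_h$ by $I_h$ gives $R_h=1+cR_hR_{h-1}+\tau R_hR_{h-1}R_{h-2}$. As $h\to\infty$ this becomes the equation $R=1+cR^2+\tau R^3$ of \cite{GMR}. Table~\ref{table} shows some coefficients.

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
n\backslash h&1&2&3&4&5&6\\\hline
3&1&3&1\\
4&1&8&5&1\\
5&1&20&20&7&1\\
6&1&55&71&36&9&1
\end{array}
\]
\caption{Unlabeled $\tpo$-avoiding posets with $n$ vertices and height $h$.}\label{table}
\end{table}

\begin{cor}\label{cor:graded}
With $t$ marking height, the generating function for labeled or unlabeled strongly graded $\tpo$-avoiding posets is
\[
1+\frac{ct}{1-c}+\frac{(c^2+\tau)t^2+c\tau t^3}{1-2c-\tau-(c-c^2+\tau)t-(1-c)\tau t^2}.
\]
For $h\ge3$, the weakly graded ones of height $h$ are counted by $(1-c)^{-2}$ times the coefficient of $t^h$. Those of height at most $2$ are counted by $R_2$.
\end{cor}

\begin{proof}
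Take $J=[0,h-1]$. Then $d_m=\min(m,2)$ and the product in Theorem~\ref{thm:exact} is $1$. We have $Z_2=(c^2+\tau)/(1-c)$, $Z_3=A_2Z_2+c\tau/(1-c)$, and $Z_m=A_2Z_{m-1}+B_2Z_{m-2}$ for $m\ge4$. Here $A_2=(c-c^2+\tau)/I_2$, $B_2=(1-c)\tau/I_2$ and $I_2=1-2c-\tau$. Summing over $h$ gives the first formula.

By \cite[Theorem 3.1]{LZ}, a weakly graded poset (with lowest rank $0$ in each component) avoids ${\bf 3+1}$ if and only if vertices two or more ranks apart are comparable and each vertex is below the whole next rank or above the whole previous one. Suppose the height is $h\ge3$. Then the minimal vertices of positive rank have rank $1$ and lie below all of rank $2$. Dually, the maximal vertices outside the top rank have rank $h-2$ and lie above all of rank $h-3$. Deleting these two antichains leaves a strongly graded poset of height $h$. By the same criterion, any two antichains may be inserted in these positions, and each contributes $1/(1-c)$. Finally, every poset of height at most $2$ is weakly graded.
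\end{proof}

In the labeled case this recovers \cite[Proposition 7.1 and Theorem 8.3]{LZ}. In the unlabeled case, the numbers of strongly graded $\tpo$-avoiding posets on $0,1,2,\dots$ vertices begin $1,1,2,4,10,28,88$.

\section{Layers}\label{sec:layers}

In this section, we prove a structure theorem that does not depend on the forbidden pattern. It will feed an induction by deletion of vertices, a strategy that comes from \cite{KR,EKR,BPS}. To stay inside a hereditary class we must delete vertices from the order itself, which can create new cover relations. Proposition~\ref{prop:extend} deals with this.

A \textbf{$k$-layering} of a poset is a partition $(L_0,\dots,L_{k-1})$ of its vertices into possibly empty sets such that, for $u\in L_i$ and $v\in L_j$,
\[
u<v\ \Longrightarrow\ i<j,\qquad\text{and}\qquad j\ge i+2\ \Longrightarrow\ u<v.
\]
Given the partition, every choice of relations between consecutive layers yields a poset. The \textbf{type} of a $4$-layering is $(|L_0|,|L_3|)$.

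\subsection{Compression}

We use the incompressibility method \cite{LV}. The Kolmogorov complexity $K(P\mid Q)$ is the length of a shortest binary program that produces $P$ from the input $Q$. For a given $Q$, fewer than $2^{m+1}$ objects $P$ have $K(P\mid Q)\le m$. A member of a computable list of $M$ objects can be specified with $\lceil\log_2M\rceil$ bits. In particular, for $\alpha\le1/2$, a subset of size at most $\alpha m$ of a known $m$-set costs at most $H(\alpha)m+O(\log m)$ bits, where $H$ is the binary entropy function.

\begin{defn}
A poset $P$ on $[n]$ is \textbf{$\varepsilon$-compressible} if there is a set $S$ with $1\le|S|\le1/\varepsilon$ such that $K(P\mid P-S)\le(|S|/2-\varepsilon)n$.
\end{defn}

Until Theorem~\ref{thm:structure}, fix a sequence of posets whose sizes tend to infinity and whose $r$th term is not $(1/r)$-compressible. We write $P$ for a term far along the sequence and $[n]$ for its vertex set. For each fixed $s$,
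\begin{equation}\label{eq:inc}
K(P\mid P-S)\ge sn/2-o(n)\qquad\text{whenever }|S|=s.
\end{equation}
All estimates are taken along the sequence. They may depend on fixed parameters such as $s$, but are uniform in the choice of vertices and sets.

Let $G$ be the undirected cover graph of $P$, which has no triangles. Write $N(v)$ for the neighborhood of $v$ in $G$, and $N(T)=\bigcup_{v\in T}N(v)$.

When $|S|$ is bounded, $P$ can be computed from $P-S$, the sets $N(v)$ for $v\in S$, and $O(\log n)$ further bits. To see this, extend the lexicographically first linear extension of $P-S$ to a linear extension of $P$, and record the names and positions of the vertices of $S$. This orients the edges of $G$ that meet $S$, and these edges together with $P-S$ generate $P$. So \eqref{eq:inc} is a lower bound on the cost of describing the sets $N(v)$, $v\in S$, given $P-S$.

\subsection{Two parts}

\begin{prop}\label{prop:near}
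Every vertex of $G$ has degree at least $n/10$. There is a partition of $[n]$ into parts $X$ and $Y$, each of size $n/2+o(n)$, with $o(n^2)$ edges inside the parts.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:inc} with $s=1$, since $H(1/10)<1/2$.

Fix $t\ge5$, and let $T$ be any set of $t$ vertices. We can describe $N(T)$ with $n$ bits, and then each $N(v)$, $v\in T$, with $|N(T)|$ bits. By \eqref{eq:inc},
\begin{equation}\label{eq:NT}
|N(T)|\ge(1/2-2/t)n.
\end{equation}
Since $G$ has at least $n^2/20$ edges, the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} gives a complete bipartite subgraph with classes $Q$ and $Q'$ of size $2t^2$. The sets $N(Q)$ and $N(Q')$ are disjoint, as $G$ has no triangles. By \eqref{eq:NT} each has size within $2n/t$ of $n/2$, and $|N(Q)\setminus N(T)|\le4n/t$ for every $t$-subset $T$ of $Q$.

A vertex adjacent to all of such a $T$ has no neighbor in $N(T)$, so it has at most $4n/t$ neighbors in $N(Q)$. To bound the other vertices, split $Q$ into $2t$ sets of size $t$. A vertex of $N(Q)$ with fewer than $t$ neighbors in $Q$ lies outside $N(T)$ for at least $t$ of these sets $T$, so there are at most $8n/t$ such vertices. Hence $N(Q)$ spans at most $12n^2/t$ edges, and the same holds for $N(Q')$. At most $4n/t$ vertices lie in neither set. Thus $N(Q)$ and its complement have size $n/2+O(n/t)$ and span $O(n^2/t)$ edges. Now let $t$ tend to infinity sufficiently slowly.
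\end{proof}

\begin{prop}\label{prop:pure}
Fix $\delta>0$. Any partition as in Proposition~\ref{prop:near} has the following properties.
\begin{enumerate}[(i)]
\item If $B$ is a subset of one part and $|B|\ge\delta n$, then all but $o(n)$ vertices of the other part have at least $|B|/3$ neighbors in $B$.
\item Every independent set of $G$ has only $o(n)$ vertices in one of the parts.
\end{enumerate}
Moreover, the partition can be chosen so that every vertex has $o(n)$ neighbors in its own part.
\end{prop}

\begin{proof}
Suppose there are $\gamma n^2$ edges inside the parts. Call a vertex pure if it has at most $\sqrt\gamma\,n$ neighbors in its own part. All but $o(n)$ vertices are pure.

For (i), say $B\subseteq Y$, and fix $s>40/\delta$. Suppose that $s$ pure vertices of $X$ each have fewer than $|B|/3$ neighbors in $B$. Describe $Y$ and $B$, and then the $s$ neighborhoods. As $H(1/3)<19/20$, the number of bits used is at most
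\[
2n+s\bigl(|Y|-|B|/20\bigr)+o(n)\le sn/2-(s\delta/20-2)n+o(n),
\]
contrary to \eqref{eq:inc}. This proves (i), and (ii) follows because $\delta$ is arbitrary.

Each $N(v)$ is independent, so every vertex has $o(n)$ neighbors in one of the parts. Move across, simultaneously, all vertices that have more neighbors in their own part than in the other. These have at least $n/20$ neighbors in their own part, so they are impure and there are $o(n)$ of them. The new partition has the required property and still satisfies Proposition~\ref{prop:near}.
\end{proof}

From now on we use this last partition. Call a set $B$ of vertices, chosen for each term of the sequence, \textbf{recoverable} if $K(B\mid P-S)=o(n)$ for all $S$ of any fixed size.

\begin{prop}\label{prop:extend}
The parts $X$ and $Y$ are recoverable. Fix $s$ and $\delta>0$. Suppose that $B$ is a recoverable subset of one part, that $|B|\ge\delta n$, and that $S$ is an $s$-subset of the other part. Then for each $T\subseteq S$, at least $2^{-s-1}|B|$ vertices $w\in B$ satisfy $N(w)\cap S=T$.
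\end{prop}

\begin{proof}
Let $S$ be any set of fixed size, and let $G'$ be the cover graph of $P-S$. It contains $G-S$ and has no triangles, so its neighborhoods are independent in $G$. For $v\in X\setminus S$, the neighborhood of $v$ in $G'$ has at least $n/10-o(n)$ vertices in $Y$. By Proposition~\ref{prop:pure}(ii), it has $o(n)$ vertices in $X$.

Fix a small $\eta>0$. By Proposition~\ref{prop:pure}(i) we can greedily choose $O(\log(1/\eta))$ vertices of $X\setminus S$ whose neighborhoods in $G$ cover all but $\eta n$ vertices of $Y$. The union of their neighborhoods in $G'$ differs from $Y$ in at most $\eta n+o(n)$ vertices. Naming the chosen vertices and this difference gives $K(Y\mid P-S)\le H(\eta)n+o(n)$. Since $\eta$ is arbitrary, $Y$ is recoverable, and so is $X$.

For the second claim, say $B\subseteq Y$ and $S\subseteq X$. If the claim fails, then by Chernoff's inequality the adjacency matrix between $S$ and $B$ lies in an explicit list of $2^{s|B|-\Omega(n)}$ matrices. Given $P-S$, the sets $Y$ and $B$ and the edges from $S$ to $X$ cost $o(n)$ bits. The edges from $S$ to $Y\setminus B$ cost $s|Y\setminus B|$ bits. The total is $sn/2-\Omega(n)$, contrary to \eqref{eq:inc}.
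\end{proof}

\subsection{Four layers}

\begin{prop}\label{prop:four}
The poset $P$ has a $4$-layering by recoverable sets such that $L_0\cup L_2$ and $L_1\cup L_3$ are the two parts and $|L_1|,|L_2|\ge n/5$. If $L_0$ and $L_3$ are both nonempty, then both have size $o(n)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:extend}, any three vertices in one part have a common neighbor in the other. Since $G$ has no triangles, it is a connected bipartite graph with classes $X$ and $Y$.

Define the rise of a walk in $G$ to be its number of upward steps minus its number of downward steps. A closed walk of length $4$ has rise $0$: four steps in one direction would violate antisymmetry, and three would show that the fourth is not a cover relation. So any two walks of length $2$ with the same ends have the same rise. Given a walk $v_0v_1v_2v_3v_4$, let $w$ be a common neighbor of $v_0$, $v_2$ and $v_4$. The walk has the same rise as $v_0wv_2wv_4$, and hence as $v_0wv_4$. By induction on length, every closed walk has rise $0$. Thus $P$ is weakly graded, and the parity of the rank distinguishes the parts.

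Two vertices in the same part have a common neighbor. So either they have the same rank, or their ranks differ by $2$ and they are comparable. It follows that there are two, three or four ranks. If there are four, then each vertex of the top rank covers one of the rank below, and so lies above the whole bottom rank. Hence the rank sets form a layering. Each part consists of one rank set, or of two with one entirely below the other, so the rank sets are recoverable.

If there are four ranks, then a vertex of $L_0$ has no neighbor in $L_3$, and Proposition~\ref{prop:extend} gives $|L_3|=o(n)$. Likewise $|L_0|=o(n)$. If there are three ranks, add an empty layer beyond the larger of the two outer ones. If there are two, add an empty layer at each end. In every case $|L_1|,|L_2|\ge n/4-o(n)$.
\end{proof}

\begin{theorem}\label{thm:structure}
For every $k$ there is an $\varepsilon>0$ such that, for large $n$, every poset $P$ on $[n]$ that is not $\varepsilon$-compressible has a $4$-layering with the following properties.
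\begin{enumerate}[(i)]
\item $P$ contains every poset on at most $k$ vertices that has a $4$-layering of some type $(i,j)$ with $i\le|L_0|$ and $j\le|L_3|$.
\item If $L_0$ and $L_3$ are both nonempty, then both have size at most $n/k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If not, then for each $r$ there is a counterexample with $\varepsilon=1/r$ and $n\ge r$. Apply Proposition~\ref{prop:four} to this sequence. The resulting layerings eventually satisfy (ii), so it is enough to show that they eventually satisfy (i).

Let $(F_0,F_1,F_2,F_3)$ be a layering of a poset as in (i). Map $F_0$ into $L_0$ and $F_3$ into $L_3$ by arbitrary injections. By Proposition~\ref{prop:extend} with $B=L_2$, we can map $F_2$ injectively into $L_2$ with the required relations to the image of $F_3$. By the same proposition with $B=L_1$, we can then map $F_1$ injectively into $L_1$ with the required relations to the image of $F_0\cup F_2$. All other relations are determined by the layerings, so this map is an embedding.
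\end{proof}

\section{Asymptotics}\label{sec:asymp}

In this section, $\CC$ is a hereditary class that contains all posets of height at most $2$. Every other hereditary class has only $2^{o(n^2)}$ members on $[n]$, by \cite{BGP}. Let $p_n$ be the number of posets on $[n]$ in $\CC$, and let $w_n$ and $g_n$ be the numbers of these that are weakly graded and strongly graded.

Let $D$ be the set of pairs $(i,j)$ such that $\CC$ contains every poset with a $4$-layering of type $(i,j)$. This set contains $(0,0)$ and is closed under decreasing either coordinate. It is infinite exactly when it contains all pairs $(i,0)$ or all pairs $(0,j)$, that is, when $\CC$ contains every poset with a $3$-layering.

The main example is the class of posets avoiding a given $F$ of height at least $3$. Here $(i,j)\in D$ if and only if $F$ has no $4$-layering with $|L_0|\le i$ and $|L_3|\le j$. In particular, $D$ is finite if and only if $F$ has a $3$-layering.

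A \textbf{model} is a poset on $[n]$ together with a $3$-layering if $D$ is infinite, or together with a $4$-layering of type in $D$ if $D$ is finite. Its poset belongs to $\CC$. Let $T_n$ be the number of models. If $D$ is infinite, summing over $m=|L_1|$ gives
\[
T_n=\sum_m\binom nm2^{(m+1)(n-m)}=\frac{b_{n+1}}2.
\]
If $D$ is finite, summing over $m=|L_0\cup L_2|$ gives
\begin{equation}\label{eq:T}
T_n=\sum_{(i,j)\in D}\ \sum_m\binom nm\binom mi\binom{n-m}j2^{m(n-m)-ij}.
\end{equation}
In both sums, for each fixed $\delta>0$, the terms with $|m-n/2|>\delta n$ make up a fraction $2^{-\Omega(n^2)}$ of the total. So for finite $D$ we have $T_n\sim\kappa n^db_n$, where
\begin{equation}\label{eq:kappa}
d=\max_{(i,j)\in D}(i+j),\qquad \kappa=2^{-d}\sum_{\substack{(i,j)\in D\\ i+j=d}}\frac{2^{-ij}}{i!\,j!}.
\end{equation}
In both cases \eqref{eq:bn} gives, uniformly for $1\le s\le n/10$,
\begin{equation}\label{eq:ratio}
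T_{n-s}/T_n=O\bigl(2^{-sn/2+s^2/4}\bigr).
\end{equation}

\begin{theorem}\label{thm:asymp}
Let $\CC$ be a hereditary class containing all posets of height at most $2$.
\begin{enumerate}[(a)]
\item If $D$ is infinite, then $p_n\approx w_n\approx g_n\approx b_{n+1}/2$.
\item If $D$ is finite, then
\[
p_n\approx w_n\approx T_n\sim\kappa n^db_n\qquad\text{and}\qquad g_n\approx b_n,
\]
with $T_n$, $d$ and $\kappa$ as in \eqref{eq:T} and \eqref{eq:kappa}.
\end{enumerate}
In both cases, the corresponding numbers of unlabeled posets are $\approx p_n/n!$, $\approx w_n/n!$ and $\approx g_n/n!$.
\end{theorem}

Part (a) is essentially the theorem of \cite{KR,BPS}, whose unlabeled form is due to Pr\"omel \cite{Pr}. We include it because the same proof covers both parts.

\begin{proof}
\emph{Lower bounds.} Call all three layers of a model large if $D$ is infinite, and call $L_1$ and $L_2$ large if $D$ is finite. Say that a model is good if each large layer $L$ has at least $n/5$ vertices, and any two vertices from the layers adjacent to $L$ are comparable to a common vertex of $L$. In a uniformly random model, the size condition fails with exponentially small probability. Given the layers, the relations between consecutive layers are independent fair coin tosses, so the second condition then fails with probability $O(n^2(3/4)^{n/5})$. Hence the number of good models is $\approx T_n$.

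In a good model, cover relations join only consecutive layers and the cover graph is connected. So the poset is weakly graded, and it determines its layering up to a shift of indices. For large $n$ the sizes of the layers determine the shift. Thus distinct good models have distinct posets, and $p_n\ge w_n\ge(1-O(\theta^n))T_n$ for some $\theta<1$. Good models are strongly graded if $D$ is infinite. If $D$ is finite, those of type $(0,0)$ are strongly graded, and their number is $\approx b_n$.

\emph{Upper bound for $p_n$.} Suppose $D$ is finite. Its complement has finitely many minimal pairs. For each of them, choose a poset outside $\CC$ with a $4$-layering of that type, and let $k$ bound the sizes of these posets. Take $\varepsilon$ from Theorem~\ref{thm:structure}. By (i), a large member of $\CC$ that is not $\varepsilon$-compressible has a layering of type in $D$. So there are at most $T_n$ such members.

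If $D$ is infinite, take $k=100$ instead. By (ii), a large poset that is not $\varepsilon$-compressible has a $3$-layering, or a $4$-layering with $|L_0|,|L_3|\le n/100$. There are at most $T_n$ of the first kind, and at most $2^{2H(1/100)n}b_n=O(2^{-n/4}T_n)$ of the second.

To count the $\varepsilon$-compressible members $P$ of $\CC$, choose $S$, then the poset $P-S\in\CC$, and then a program. In both cases we obtain
\[
p_n\le\bigl(1+O(2^{-n/4})\bigr)T_n+\sum_{1\le s\le1/\varepsilon}n^s\,p_{n-s}\,2^{(s/2-\varepsilon)n+1}.
\]
By \eqref{eq:ratio}, the ratios $\rho_n=p_n/T_n$ satisfy
\[
\rho_n\le1+O(2^{-n/4})+O(2^{-\varepsilon n/2})\max_{m<n}\rho_m.
\]
By induction they are bounded, and substituting this bound gives $p_n\approx w_n\approx T_n$. This also completes the labeled case of (a).

\emph{Upper bound for $g_n$ in (b).} All but an exponentially small fraction of the $p_n$ posets come from good models, and $T_n/b_n$ grows only polynomially. If a good model of type $(i,j)$ with $j\ge1$ is strongly graded, then every vertex of $L_2$ lies below a vertex of $L_3$. Given the layers, this has probability at most $(1-2^{-j})^{n/5}$. The case $i\ge1$ is dual. As $D$ is finite, $g_n\approx b_n$.

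\emph{Unlabeled posets.} Let $\sigma$ be a permutation of $[n]$ that moves $m\ge2$ points, and put $s=\min(\lceil m/3\rceil,\lfloor n/10\rfloor)$. By taking alternate points on cycles, we find an $s$-set $S$ disjoint from $\sigma(S)$. A poset $P$ fixed by $\sigma$ is determined by $P-S$ and the relations between $S$ and $\sigma^{-1}(S)$, because $\sigma$ carries every other pair meeting $S$ into $P-S$. For large $n$ we have $m\le11s$, so at most $n^{11s}$ permutations give each value of $s$. By \eqref{eq:ratio}, the total number of nontrivial automorphisms of members of $\CC$ on $[n]$ is at most
\[
\sum_{1\le s\le n/10}n^{11s}3^{s^2}p_{n-s}=O(T_n)\sum_{s\ge1}\bigl(n^{11}2^{-0.3n}\bigr)^s=O(2^{-n/4}T_n).
\]
This is exponentially smaller than each of $p_n$, $w_n$ and $g_n$, so Burnside's lemma finishes the proof.
\end{proof}

For $F={\bf 3+1}$ we have $D=\{(0,0)\}$, and we recover the asymptotic results of \cite{LZ,GMR}. For a different example, let $F$ be the ordinal sum of three nonempty antichains of sizes $r$, $s$ and $t$, from bottom to top. In a $4$-layering of $F$, either the bottom antichain lies in $L_0$ or the top one lies in $L_3$, and the types $(r,0)$ and $(0,t)$ both occur. So $D=\{(i,j):i<r,\ j<t\}$, and
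\[
p_n\sim w_n\sim\frac{2^{1-rt}}{(r-1)!\,(t-1)!}\,n^{r+t-2}\,b_n,\qquad g_n\sim b_n.
\]
Thus every exponent $d$ occurs. When $r,t\ge2$, almost all $F$-avoiding posets have height $4$, although almost all posets have height $3$.

\section{Generating Functions for Other Patterns}\label{sec:other}

In this section, we decide which patterns admit formulas like those of Section~\ref{sec:height}. All posets are labeled. Let $\KK$ be the field generated by $\Psi(x)$ and all power series with positive radius of convergence. It contains the generating functions of \cite{LZ}, and the labeled generating function of \cite{GMR} is algebraic over it. We use the following result of Bender.

\begin{theorem}[{\cite[Theorem 1]{Ben}}]\label{thm:bender}
Let $A(x)=\sum_{n\ge1}a_nx^n$, let $\Lambda(x,y)$ be analytic near $(0,0)$, and let $r\ge1$. Suppose that $a_{n-1}=o(a_n)$ and $\sum_{k=r}^{n-r}|a_ka_{n-k}|=O(a_{n-r})$. Then
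\[
[x^n]\Lambda(x,A(x))=\sum_{k=0}^{r-1}\lambda_ka_{n-k}+O(a_{n-r}),\qquad\text{where }\sum_k\lambda_kx^k=\Lambda_y(x,A(x)).
\]
\end{theorem}

\begin{prop}\label{prop:algebraic}
Let $f$ be a formal power series that is algebraic over $\KK$. Then either $[x^n]f\sim\gamma\psi_{n+k}$ for some constant $\gamma\ne0$ and integer $k$, or $[x^n]f=O(\psi_{n-k})$ for every $k$.
\end{prop}

\begin{proof}
Clearing denominators in the minimal polynomial of $f$ gives a polynomial $\Phi(y,z)$, whose coefficients are convergent series in $x$, with $\Phi(\Psi,f)=0$ and $\Phi_z(\Psi,f)\ne0$. Let $e$ be the order of vanishing of $\Phi_z(\Psi,f)$ at $x=0$. Write $f=f_0+x^ef_1$ and $\Psi=\Psi_0+x^{2e}A$, where $f_0$ and $\Psi_0$ are polynomials of degrees at most $e$ and $2e$, and $f_1(0)=A(0)=0$. Put
\[
\Theta(x,y,z)=x^{-2e}\,\Phi(\Psi_0+x^{2e}y,\ f_0+x^ez).
\]
Taylor expansion of $\Phi$ about $(\Psi,f)$ shows that $\Theta$ has no negative powers of $x$, so it is analytic near the origin. We have $\Theta(x,A,f_1)=0$, and $\Theta_z(x,A,f_1)=x^{-e}\Phi_z(\Psi,f)$ has nonzero constant term. Hence $\Theta(0,0,0)=0$ and $\Theta_z(0,0,0)\ne0$. By the implicit function theorem and the uniqueness of formal solutions, $f_1=\Lambda(x,A)$ for some $\Lambda$ analytic near $(0,0)$.

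The coefficients $a_n=\psi_{n+2e}$ of $A$ satisfy the hypotheses of Theorem~\ref{thm:bender} for every $r$; see Appendix~\ref{app}. The first alternative holds if some $\lambda_k$ is nonzero, and the second holds otherwise.
\end{proof}

\begin{theorem}\label{thm:only}
For a poset $F$ of height at least $3$, the following are equivalent:
\begin{enumerate}[I.]
\item the generating function for weakly graded $F$-avoiding posets is algebraic over $\KK$;
\item the generating function for all $F$-avoiding posets is algebraic over $\KK$;
\item $F$ is ${\bf 3}$ or ${\bf 3+1}$.
\end{enumerate}
If the generating function for strongly graded $F$-avoiding posets is algebraic over $\KK$, then $F$ has a $3$-layering. In particular, among the patterns ${\bf a+b}$ with $a\ge3$ and $b\ge1$, this happens only for ${\bf 3+1}$.
\end{theorem}

\begin{proof}
Section~\ref{sec:height} shows that \textit{III} implies \textit{I} and \textit{II}. Conversely, assume \textit{I} or \textit{II}, and let $f$ be the generating function in question. By \eqref{eq:bn} and Proposition~\ref{prop:algebraic}, its coefficients cannot be of order $n\psi_{n+1}$, or of order $n^d\psi_n$ with $d\ge1$. So Theorem~\ref{thm:asymp} forces $D=\{(0,0)\}$, and $[x^n]f\sim\psi_n$. The series $f-e^{-x}\Psi$ counts the posets of height at least $3$ in our family. It is algebraic over $\KK$ and its coefficients are $o(\psi_n)$, so by Proposition~\ref{prop:algebraic} they are $O(\psi_{n-1})$. Thus only $O(nb_{n-1})$ weakly graded posets of height $3$ on $[n]$ avoid $F$.

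We now build three larger families. Choose $v\in[n]$ and a poset $Q$ of height $2$ on the other vertices, in which both ranks have size at least $n/5$ and every vertex has at least two neighbors. There are $(1-o(1))nb_{n-1}$ choices. Then do one of the following:
\begin{enumerate}
\item choose a minimal vertex $u$ of $Q$, and put $v$ below $u$ and everything above $u$;
\item choose a maximal vertex $u$ of $Q$, and put $v$ above $u$ and everything below $u$;
\item choose a maximal vertex $u$ of $Q$, and put $v$ above everything except $u$.
\end{enumerate}
Each construction gives a weakly graded poset of height $3$. In the first, every $3$-chain begins with $v<u$, and in the second, every $3$-chain ends with $u<v$. In the third, every $3$-chain ends with $v$, and $u$ is the only vertex incomparable to $v$. So in each case the choices can be recovered, and each family has $\Omega(n^2b_{n-1})$ members. For large $n$, each therefore has a member that contains $F$.

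Fix a chain $z_1<z_2<z_3$ in $F$. By the first family, $F$ has height $3$, and every other vertex of $F$ is related to $z_1$ exactly as it is to $z_2$. By the second, it is related to $z_2$ exactly as it is to $z_3$. It cannot lie above or below the whole chain, so it is incomparable to all three. By the third family, at most one vertex is incomparable to $z_3$. Hence $F$ is ${\bf 3}$ or ${\bf 3+1}$.

Finally, if $F$ has no $3$-layering, then $g_n/n!\asymp n\psi_{n+1}$ by Theorem~\ref{thm:asymp}(a), and Proposition~\ref{prop:algebraic} applies again. Every ${\bf a+b}$ in the stated range, other than ${\bf 3+1}$, contains ${\bf 4}$ or ${\bf 3+2}$. Neither has a $3$-layering. This is clear for ${\bf 4}$. In ${\bf 3+2}$, the shorter chain would have a vertex in an outer layer, and this vertex would be comparable to an end of the longer chain.
\end{proof}

We do not know whether ${\bf 3}$ and ${\bf 3+1}$ are also the only patterns of height at least $3$ whose strongly graded generating function is algebraic over $\KK$.

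\appendix

\section{Checking the hypotheses of Bender's theorem}\label{app}

Fix $e\ge0$ and $r\ge1$, and let $a_n=\psi_{n+2e}$. By \eqref{eq:bn} we have $a_{n+1}/a_n\asymp2^{n/2}/n$, so $a_{n-1}=o(a_n)$. Put $u_k=a_ka_{n-k}$. Uniformly for $1\le k\le n/2$,
\[
u_{k+1}/u_k=O\bigl((n/k)\,2^{k-n/2}\bigr).
\]
This is $O(n2^{-n/4})$ for $k\le n/4$, and $O(2^{k-n/2})$ for $n/4\le k\le n/2$. So there is a constant $C$ such that, for large $n$, the ratio is at most $1/2$ when $k\le n/2-C$ and is bounded for the remaining $k\le n/2$. Since $u_k=u_{n-k}$, we get $\sum_{k=r}^{n-r}u_k=O(u_r)=O(a_{n-r})$.

\end{document}
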